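\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts}
\usepackage[margin=1in]{geometry}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Coulomb potential to all orders in the photonic portal\\ and a critical charge for hidden-sector screening}

\vspace{0.6cm}

{\bf Abstract}
\end{center}

The hidden-sector correction to the Coulomb potential in Kr\'olikowski's photonic-portal model has been known to first order in the portal coupling $f$, with the steron field frozen. We derive its exact behaviour at large and small distances from the full nonlinear classical equations, for any $f$ and any source charge $e_0$. At large distances the observable correction falls as $r^{-5}$ rather than exponentially. At small distances there is a critical charge, $\sqrt f\,|e_0|/4\pi=3/4$. Below it the correction is finite and has an anomalous exponent. Above it the neutral hidden fields screen a finite fraction of the charge down to $r=0$, and this fraction is fixed by a cubic equation containing no masses.

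\vspace{0.4cm}

\noindent PACS numbers: 14.80.-j, 11.10.Lm, 95.35.+d

\vspace{0.2cm}

\section*{1. Introduction}

The hidden sector proposed by Kr\'olikowski [1,2] has three sterile fields: a Dirac field $\psi$ (sterino), a scalar $\varphi$ (steron) with vacuum value $v>0$, and a nongauge antisymmetric tensor $A_{\mu\nu}$ with mass parameter $M$. Their link to the Standard Model, the photonic portal, is the Lagrangian term
\begin{equation}\label{portal}
-\tfrac12\sqrt f\,\left(\varphi F_{\mu\nu}+\zeta\bar\psi\sigma_{\mu\nu}\psi\right)A^{\mu\nu}.
\end{equation}
Ref.~[2] gives the resulting correction to the Coulomb potential $V_C=e_0e_0'/4\pi r$ as
\begin{equation}\label{old}
\delta V^{(\rm vac)}=V_C\,\frac{fv^2}{\tilde M^2}\left(1-e^{-\tilde Mr}\right)+O(f^2),\qquad \tilde M^2=M^2+fv^2 .
\end{equation}
This formula was later applied to hydrogen and exotic atoms [3], and we know of no refinement of it. Its derivation puts $\varphi=v$. Near a charge, however, the term (\ref{portal}) mixes $\varphi$ with $A_{0k}$ through a potential $\propto1/r^2$, which is as singular as the kinetic terms.

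Here the steron is kept dynamical, with the usual potential $U=\frac14\lambda(\varphi^2-v^2)^2$ and mass $m_\varphi^2=2\lambda v^2$. The treatment is classical, as in Ref.~[2], but nothing is expanded in $f$ or $e_0$. We take $e_0>0$ and write the energy of a test charge $e_0'$ as
\begin{equation}\label{defs}
V(r)=V_C+\delta V=\frac{e_0e_0'}{4\pi}\int_r^\infty\frac{z(s)}{s^2}\,ds ,
\end{equation}
so that $z(r)$ is the ratio of the actual force to the Coulomb force. We also put
\begin{equation}\label{par}
\kappa=\frac{\sqrt f\,e_0}{4\pi},\qquad \eta=f\left(\frac vM+\frac{\kappa}{2\sqrt\lambda}\right)^2 .
\end{equation}
The field of a point charge is defined as a limit of spherical fields of least energy around shrinking sources. For all positive $f,\lambda,v,M,e_0$ we prove that such a limit exists, and that every limit has the following properties.

(i) At all distances $0<1-z(r)\le\eta$, and so $0<-\delta V/V_C\le\eta$.

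(ii) For $r\to\infty$,
\begin{equation}\label{far}
V(r)=V_C\,\frac{M^2}{\tilde M^2}\left[1-\frac{f\kappa^2M^2}{5\lambda\tilde M^6r^4}+o(r^{-4})\right].
\end{equation}

(iii) If $\kappa\le3/4$, there is a constant $C_0>0$ such that, for $r\to0$,
\begin{equation}\label{sub}
1-z(r)=C_0\,r^{1+2\nu}\,[1+o(1)],\qquad 2\nu=\sqrt{5-4\sqrt{1+\kappa^2}}\,.
\end{equation}

(iv) If $\kappa>3/4$, then $z(r)\to z_*<1$ for $r\to0$, where $z_*$ is the real root of
\begin{equation}\label{super}
z_*+\frac{f\kappa^2}{4\lambda}\,z_*^3=1 .
\end{equation}

For $\eta\le1$ we show further that the limit is unique and independent of the shape of the source. If in addition $\kappa\le\sqrt2$, no localized deformation, spherical or not, lowers its energy. Finally, the same threshold $3/4$ decides whether the correction to the energy of several point charges is finite, with no test-charge approximation.

Critical charges are familiar for charged fields [4]. The closest analysis is that of Aharony, Cuomo, Komargodski, Mezei and Raviv-Moshe [5], who find anomalous exponents below a critical charge, and complete screening by a massless charged scalar above it. A neutral scalar coupled to $F_{\mu\nu}F^{\mu\nu}$ can condense around a charged sphere of finite radius [6]. In the present case the fields are neutral, the threshold contains no length, and the screening is partial. Our methods adapt those used for a single elliptic equation with an inverse-square potential [7], together with the uniqueness argument of Brezis and Oswald [8].

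\section*{2. Electrostatics with a dynamical steron}

With $\Box=\Delta-\partial_t^2$ and $\psi=0$, the field equations of Ref.~[2], completed by that of the steron, are
\begin{equation}\label{cov}
\begin{gathered}
\partial^\nu\big(F_{\mu\nu}+\sqrt f\,\varphi A_{\mu\nu}\big)=-j_\mu,\qquad
(\Box-M^2)A_{\mu\nu}=-\sqrt f\,\varphi F_{\mu\nu},\\
\Box\varphi=U'(\varphi)+\tfrac12\sqrt f\,F_{\mu\nu}A^{\mu\nu}.
\end{gathered}
\end{equation}
For charges at rest it is consistent to put $F_{kl}=A_{kl}=0$, and we do so throughout. Let $E_k=F_{0k}$ and $a_k=A_{0k}$, and let $\vec D$ be the ordinary Coulomb field of the charges. The first equation gives $\vec E=\vec D-\sqrt f\,(\varphi\vec a)_\parallel$, where $\parallel$ denotes the longitudinal part. The other two say that the energy
\begin{equation}\label{energy}
{\cal E}=\int d^3x\left[\tfrac12\vec E^2+\tfrac12|\nabla\varphi|^2+U+\tfrac12|\nabla\vec a|^2+\tfrac12M^2\vec a^{\,2}\right]
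\end{equation}
is stationary.

To first order in $e_0$ we have $\varphi=v$. In momentum space $\vec a=\sqrt f\,v\vec E/(p^2+M^2)$, whence $\vec E=\vec D\,(p^2+M^2)/(p^2+\tilde M^2)$ and
\begin{equation}\label{lin}
V_{\rm lin}=V_C\left[1-\frac{fv^2}{\tilde M^2}\left(1-e^{-\tilde Mr}\right)\right]
=V_C\,\frac{M^2}{\tilde M^2}\left[1+\frac{fv^2}{M^2}\,e^{-\tilde Mr}\right].
\end{equation}
This is the known potential of a kinetically mixed dark photon [9], as expected from the equivalence of tensor and vector descriptions of spin one [10]. It shows that the sign in Eq.~(\ref{old}) should be reversed: the term (\ref{portal}) is a Lagrangian, and enters the energy with the opposite sign. Also, the factor $M^2/\tilde M^2$ is absorbed in the measured charges $e_0M/\tilde M$ and $e_0'M/\tilde M$. The bounds $f\le10^{-12}$ and $f\le10^{-13}$ of Ref.~[3] rest on this unobservable factor, and so do not follow.

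Now spread the charge with any bounded, nonnegative, spherical density inside a radius $R$. Let $q(r)\in[0,1]$ be the fraction lying within $r$. For spherical fields, $\vec a=a(r)\hat r$, we have $E=D-\sqrt f\,\varphi a$ and $|\nabla\vec a|^2=a'^2+2a^2/r^2$. We minimize ${\cal E}$ over such fields, with $\varphi-v$ and $\vec a$ in the Sobolev space $H^1(\mathbb R^3)$.

Since $D\ge0$, passing to $|\varphi|$ and $|a|$ does not raise the energy, so we take $\varphi,a\ge0$. Then $U\ge\frac14\lambda v^2(\varphi-v)^2$, and a minimizing sequence is bounded in $H^1$. Weak lower semicontinuity and Fatou's lemma give a minimizer. By elliptic regularity (cubic terms are subcritical in three dimensions) it is of class $C^1$ in $\mathbb R^3$ and $C^2$ for $r>0$. It tends to $(v,0)$ at infinity and satisfies
\begin{equation}\label{rad}
\Delta\varphi=\lambda(\varphi^2-v^2)\varphi-\frac{ka}{r^2},\qquad
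\Delta a=\Big(\frac2{r^2}+M^2\Big)a-\frac{k\varphi}{r^2},
\end{equation}
where $\Delta=\partial_r^2+(2/r)\partial_r$ and
\begin{equation}\label{k}
k(r)=\sqrt f\,r^2E=\kappa q(r)-fr^2\varphi a\le\kappa .
\end{equation}

We need three bounds independent of the source. The first is
\begin{equation}\label{b1}
\varphi\le\bar\varphi,\qquad a\le\frac\kappa2\,\bar\varphi,\qquad\mbox{where}\quad\bar\varphi(r)=v+\frac{\kappa}{\sqrt{2\lambda}\,r}.
\end{equation}
Let $\tau$ be the larger of the suprema of $\varphi/\bar\varphi$ and $2a/\kappa\bar\varphi$, and suppose that $\tau>1$. It is then attained at some $0<r<\infty$. As $\bar\varphi$ is harmonic, the field attaining it has a nonpositive Laplacian there. But if $\varphi=\tau\bar\varphi$, then $\lambda(\varphi^2-v^2)>\kappa^2/2r^2$ and $ka\le\kappa^2\varphi/2$, so $\Delta\varphi>0$. If $2a=\tau\kappa\bar\varphi$, then $k\varphi\le2a$, so $\Delta a\ge M^2a>0$. Either case is a contradiction.

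The second bound is
\begin{equation}\label{b2}
a\le\bar a\equiv\frac{\kappa\,\bar\varphi(r_1)}{M^2r^2}\qquad\mbox{for}\quad r\ge r_1\equiv\frac{\sqrt2}{M}.
\end{equation}
It holds at $r_1$ by Eq.~(\ref{b1}). Beyond $r_1$ we have $\Delta(a-\bar a)\ge(2/r^2+M^2)(a-\bar a)$, so $a-\bar a$ has no positive maximum. Together the two bounds give, for all $r$,
\begin{equation}\label{prod}
fr^2\varphi a\le\tfrac12f\kappa\,r_1^2\,\bar\varphi(r_1)^2=\kappa\eta .
\end{equation}

For the third bound fix $0<v_1<v$. By Eq.~(\ref{b2}) there is a radius $r_2$, independent of the source, beyond which $fa^2\le\lambda(v^2-v_1^2)$. There Eqs.~(\ref{rad}) and (\ref{k}) give $\Delta\varphi\le\lambda(\varphi^2-v_1^2)\varphi$, so $r\varphi$ is concave wherever $\varphi<v_1$. Since $\varphi(r_2)\ge0$ and $\varphi(\infty)>v_1$, it follows that
\begin{equation}\label{b3}
\varphi\ge v_1\,(1-r_2/r)\qquad\mbox{for}\quad r\ge r_2 .
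\end{equation}

Let now $R\to0$. By Eqs.~(\ref{rad}) and (\ref{b1}) and the Arzel\`a--Ascoli theorem, any sequence of minimizers has a subsequence converging, with two derivatives, on compact subsets of $r>0$. We call the limit a {\it point-charge solution}. It solves Eq.~(\ref{rad}) with $q=1$ and inherits the three bounds. In particular $\varphi\to v$ at infinity, since $v_1<v$ was arbitrary. In terms of $u=r\varphi$ and $w=ra$,
\begin{equation}\label{uw}
r^2u''=\lambda(u^2-v^2r^2)u-kw,\qquad r^2w''=(2+M^2r^2)w-ku ,
\end{equation}
with $k=\kappa z=\kappa-fuw$.

Both $u$ and $w$ are strictly positive. Indeed, a zero of either is a minimum, and Eq.~(\ref{uw}) then forces the other to vanish at the same point. All initial data vanish there, so $u\equiv w\equiv0$, contrary to $\varphi\to v$. With Eq.~(\ref{prod}) this proves (i).

\section*{3. Correction to Coulomb potential at large distances}

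We use an elementary fact. Let $g$ be bounded for large $r$ and satisfy
\begin{equation}\label{lem}
-g''\pm\frac2r\,g'+\mu(r)g=s(r),\qquad\mu\to\mu_\infty>0,\qquad r^ns\to s_\infty ,
\end{equation}
with $n\ge0$. Then $r^ng\to s_\infty/\mu_\infty$. To see this, take $0<\omega<\sqrt{\mu_\infty}$ and $\epsilon>0$. Beyond some radius the function $(s_\infty/\mu_\infty+\epsilon)r^{-n}+Ce^{-\omega r}+\epsilon'e^{\omega r}$ is a supersolution for all $C,\epsilon'>0$. For large $C$ it lies above $g$, by the maximum principle. Letting $\epsilon'\to0$ gives the upper estimate, and the same argument for $-g$ gives the lower one.

For $h=r^2a$ and $\chi=\varphi-v$, which are bounded at large $r$, Eq.~(\ref{rad}) reads
\begin{equation}\label{hchi}
-h''+\frac2rh'+(M^2+f\varphi^2)h=\kappa\varphi,\qquad
-\chi''-\frac2r\chi'+\lambda\varphi(\varphi+v)\chi=\frac{kh}{r^4}.
\end{equation}
The first equation, with $n=0$, gives
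\begin{equation}
h\to h_\infty=\frac{\kappa v}{\tilde M^2},\qquad k=\kappa-f\varphi h\to k_\infty=\frac{\kappa M^2}{\tilde M^2}.
\end{equation}
The second, with $n=4$, then gives $r^4\chi\to\chi_4=k_\infty h_\infty/m_\varphi^2$. Next, $h-h_\infty$ obeys the first equation with right-hand side $\chi\,[\kappa-f(\varphi+v)h_\infty]$. Hence $r^4(h-h_\infty)\to\chi_4(\kappa-2fvh_\infty)/\tilde M^2$, and
\begin{equation}
r^4(k-k_\infty)\to-f\chi_4\left[h_\infty+\frac{v(\kappa-2fvh_\infty)}{\tilde M^2}\right]
=-2f\chi_4h_\infty\frac{M^2}{\tilde M^2}=-k_\infty\frac{f\kappa^2M^2}{\lambda\tilde M^6}.
\end{equation}
Inserting $z=k/\kappa$ in Eq.~(\ref{defs}) we obtain (ii).

Thus the Yukawa term in Eq.~(\ref{lin}) is eventually overtaken by a power of the opposite sign. The power is that of the Wichmann--Kroll potential [11], but here it arises from steron exchange, without a loop.

\section*{4. Correction at small distances and the critical charge}

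Near the origin, the part of Eq.~(\ref{uw}) linear in $(u,w)$ is governed by the matrix $\left(\begin{smallmatrix}0&-\kappa\\-\kappa&2\end{smallmatrix}\right)$. Its eigenvalues are $-\gamma$ and $2+\gamma$, where
\begin{equation}
\gamma=\sqrt{1+\kappa^2}-1 .
\end{equation}
Note that $\gamma\le1/4$ exactly when $\kappa\le3/4$, and then $\nu^2=1/4-\gamma$. The corresponding combinations $y=\kappa u+\gamma w$ and $\tilde y=\gamma u-\kappa w$ satisfy
\begin{equation}\label{y}
r^2y''+\gamma y=N,\qquad r^2\tilde y''-(2+\gamma)\tilde y=\tilde N ,
\end{equation}
where
\begin{equation}\label{N}
\begin{aligned}
N&=\kappa\lambda u^3+(\kappa-k)(\kappa w+\gamma u)+r^2(\gamma M^2w-\kappa\lambda v^2u),\\
\tilde N&=\gamma\lambda u^3+(\kappa-k)(\gamma w-\kappa u)-r^2(\kappa M^2w+\gamma\lambda v^2u).
\end{aligned}
\end{equation}
These equations hold also for an extended source, and $k\le\kappa$ gives $N\ge-\lambda v^2r^2y$ in both cases. For a point charge $\kappa-k=fuw$, and so
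\begin{equation}\label{Nb}
|N|+|\tilde N|\le C\,(y^2+r^2)\,y .
\end{equation}
Here and below $C$ stands for various constants.

Consider first $\kappa\le3/4$. The function $y_0=\sqrt r\,J_\nu(\sqrt\lambda\,vr)$ solves $r^2y_0''+(\gamma+\lambda v^2r^2)y_0=0$. It is positive for $0<r\le1/(\sqrt\lambda\,v)$, and we work in this interval. The Wronskian $\Omega=y'y_0-yy_0'=y_0^2\,(y/y_0)'$ obeys
\begin{equation}\label{wr}
\Omega'=y_0\left(N/r^2+\lambda v^2y\right)\ge0 .
\end{equation}
For an extended source $y=O(r)$ and $y'=O(1)$, so $\Omega(0)=0$ and $y/y_0$ is nondecreasing. This monotonicity survives the limit $R\to0$. Hence a point-charge solution has $y=O(r^{1/2+\nu})$ and $\Omega\ge0$. It also has $\Omega(0+)=0$, since otherwise the divergence of $\int_0dr/y_0^2$ would make $y/y_0$ negative.

Now $y^2\le Cr$, so Eqs.~(\ref{Nb}) and (\ref{wr}) give $\Omega'\le Cyy_0/r$. Using the monotonicity again,
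\begin{equation}
0\le\Omega(r)\le C\,\frac{y(r)}{y_0(r)}\int_0^r\frac{y_0^2(s)}{s}\,ds\le C\,y(r)y_0(r).
\end{equation}
Thus $\ln(y/y_0)$ has a bounded derivative, and $y/y_0$ has a strictly positive limit at $r=0$.

The equation for $\tilde y$ has a source $\tilde N=O(r^{3/2})$. Its homogeneous solutions are powers with exponents $\frac12\pm\sqrt{9/4+\gamma}$, one above $2$ and one below $-1$. As $\tilde y$ is bounded, variation of constants shows that $\tilde y$ and $r\tilde y'$ are $O(r^{3/2})$, negligible compared with $y$. Therefore, with some $C_1>0$,
\begin{equation}\label{subas}
\frac{(u,w)}{r^{1/2+\nu}}\to C_1\,(\kappa,\gamma),\qquad\frac{ru'}u\to\frac12+\nu,\qquad\frac{rw'}w\to\frac12+\nu .
\end{equation}
Since $1-z=fuw/\kappa$, this proves (iii).

Consider next $\kappa>3/4$. With $X=(u,w)$ and $t=\ln(Mr)$, Eq.~(\ref{uw}) becomes
\begin{equation}\label{flow}
r^2X''=\ddot X-\dot X=\nabla W(X)+r^2BX,\qquad
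W=\frac{(\kappa-fuw)^2}{2f}+w^2+\frac\lambda4u^4 ,
\end{equation}
where $B={\rm diag}(-\lambda v^2,M^2)$. For $t\le0$, $X$ is bounded by Eq.~(\ref{b1}). So is $r^2X''$, and hence so is $\dot X=rX'$, by interpolation on the intervals $[r,2r]$. Equation (\ref{flow}) then bounds the second and third $t$-derivatives. The identity
\begin{equation}
\frac d{dt}\left(\tfrac12|\dot X|^2-W\right)=|\dot X|^2+O(e^{2t})
\end{equation}
shows that $\int_{-\infty}^0|\dot X|^2dt<\infty$. With the bounds on the higher derivatives, this gives $\dot X\to0$ and $\ddot X\to0$ for $t\to-\infty$. Consequently $\nabla W(X)\to0$.

The critical points of $W$ obey $kw=\lambda u^3$ and $ku=2w$. In the quadrant $u,w\ge0$ there are just two, the origin and $X_*=(u_*,w_*)$, where
\begin{equation}\label{star}
u_*=\frac{k_*}{\sqrt{2\lambda}},\qquad w_*=\frac{k_*u_*}2,\qquad k_*+\frac{fk_*^3}{4\lambda}=\kappa .
\end{equation}
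The limit set of the trajectory is connected, so $X$ tends to one of them. If it tended to the origin, Eqs.~(\ref{y}) and (\ref{Nb}) would give $r^2y''+[\gamma+o(1)]\,y=0$ with $\gamma>1/4$. By Sturm's comparison theorem $y$ would then have infinitely many zeros, whereas $y>0$. Hence $X\to X_*$, and $z_*=k_*/\kappa$ satisfies Eq.~(\ref{super}). This proves (iv).

In terms of the potential (\ref{defs}), we have for $r\to0$
\begin{equation}\label{three}
\begin{aligned}
\delta V(r)-\delta V(0)&\simeq\frac{e_0e_0'}{4\pi}\,\frac{C_0}{2\nu}\,r^{2\nu}&&(\kappa<3/4),\\
\delta V(r)&\simeq\frac{e_0e_0'}{4\pi}\,C_0\ln(Mr)&&(\kappa=3/4),\\
\delta V(r)&\simeq-(1-z_*)\,\frac{e_0e_0'}{4\pi r}&&(\kappa>3/4).
\end{aligned}
\end{equation}
For a weak charge $2\nu=1-\kappa^2+\ldots$, so the linear dependence on $r$ in Eq.~(\ref{lin}) is recovered as $\kappa\to0$. The fraction of charge screened at the origin jumps from zero to a finite value as $\kappa$ passes $3/4$. For $e_0\to\infty$ the unscreened charge $z_*e_0$ grows only as $e_0^{1/3}$.

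\section*{5. Independence of the shape of the source}

Assume $\eta\le1$, so that $k\ge0$ by (i). For two point-charge solutions with the same parameters, put $d_u=u_1'/u_1-u_2'/u_2$ and $d_w=w_1'/w_1-w_2'/w_2$, and define
\begin{equation}
G=(u_1^2-u_2^2)\,d_u+(w_1^2-w_2^2)\,d_w .
\end{equation}
Differentiating, and using Eq.~(\ref{uw}) with $k_1-k_2=-f(u_1w_1-u_2w_2)$, we find
\begin{equation}\label{picone}
\begin{aligned}
G'={}&(u_1^2+u_2^2)\,d_u^2+(w_1^2+w_2^2)\,d_w^2+\frac\lambda{r^2}(u_1^2-u_2^2)^2+\frac{2f}{r^2}(u_1w_1-u_2w_2)^2\\
&+\frac1{r^2}\left(\frac{k_1}{u_1w_1}+\frac{k_2}{u_2w_2}\right)(u_1w_2-u_2w_1)^2 .
\end{aligned}
\end{equation}
Every term is nonnegative, so the solutions coincide if $G$ vanishes at both ends.

At infinity $u_1^2-u_2^2$ and $w_i^2$ are $O(r^{-2})$, by Section 3. Equation (\ref{hchi}) and interpolation bound $h'$ and $\chi'$, and hence $d_u$ and $d_w$. So $G\to0$. At the origin, for $\kappa\le3/4$, Eq.~(\ref{subas}) gives $G=o(r^{2\nu})\to0$.

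For $\kappa>3/4$ we have $d_u,d_w=o(1/r)$, because $\dot X_i\to0$ and $X_i\to X_*$. The Hessian of $W$ at $X_*$,
\begin{equation}
f\begin{pmatrix}w_*^2&u_*w_*\\u_*w_*&u_*^2\end{pmatrix}+\begin{pmatrix}3k_*^2/2&-k_*\\-k_*&2\end{pmatrix},
\end{equation}
is positive definite. By Eq.~(\ref{flow}), then, $(X_1-X_2)\cdot(X_1-X_2)''\ge0$ for small $r$, which makes $|X_1-X_2|$ convex in $r$. Since it vanishes at $r=0$, it is $O(r)$. Again $G\to0$.

Thus there is only one point-charge solution. By the compactness noted in Section 2, the minimizers converge to it for $R\to0$, whatever the charge profiles.

\section*{6. Nonspherical fields and several charges}

Expand a scalar $\chi$ and a vector $\vec b$, both smooth and of compact support, in real spherical harmonics. With $L=j(j+1)$,
\begin{equation}
\chi=\frac1r\sum_{jm}\xi\,Y_{jm},\qquad
\vec b=\frac1r\sum_{jm}\left[\beta\,\hat r+\frac{\beta_1\,r\nabla+\beta_2\,\vec x\times\nabla}{\sqrt L}\right]Y_{jm},
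\end{equation}
where the radial functions carry the indices $jm$, and $\beta_1,\beta_2$ are absent for $j=0$. Then
\begin{equation}
\int|\nabla\vec b|^2d^3x=\sum_{jm}\int dr\left[\beta'^2+\beta_1'^2+\beta_2'^2+\frac{(L+2)\beta^2-4\sqrt L\,\beta\beta_1+L\beta_1^2+L\beta_2^2}{r^2}\right].
\end{equation}
We drop $\beta_2$, apply Hardy's inequality $\int\beta_1'^2dr\ge\frac14\int\beta_1^2dr/r^2$, and minimize over $\beta_1$. This leaves
\begin{equation}\label{cj}
\int|\nabla\vec b|^2d^3x\ge\sum_{jm}\int dr\left(\beta'^2+\frac{c_j\beta^2}{r^2}\right),\qquad c_j=L+2-\frac{4L}{L+1/4}.
\end{equation}
Here $c_0=2$, $c_1=4/9$ and $c_j>2$ for $j\ge2$. Moreover,
\begin{equation}
\left(L+\tfrac14\right)\left(c_j+\tfrac14\right)=\left(L-\tfrac34\right)^2\ge\tfrac9{16}.
\end{equation}
Applying Hardy's inequality to $\xi$ and $\beta$ as well, we get
\begin{equation}\label{hardy}
\int\left(|\nabla\chi|^2+|\nabla\vec b|^2\right)d^3x\ge\frac32\left|\int\frac{\chi\,\vec b\cdot\hat r}{r^2}\,d^3x\right| ,
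\end{equation}
which extends to $H^1$ by density. The constant is sharp: take $j=0$ and $\beta=\xi/3$, with $\xi$ nearly saturating Hardy's inequality.

Now place finitely many point charges $e_i$, of either sign, at distinct points, and let $\kappa_i=\sqrt f\,|e_i|/4\pi$. Removing the Coulomb term $\frac12\vec D^2$ from Eq.~(\ref{energy}) leaves
\begin{equation}\label{dE}
\delta{\cal E}=\int d^3x\left[-\sqrt f\,\varphi\vec a\cdot\vec D+\tfrac12f(\varphi\vec a)_\parallel^2+\tfrac12|\nabla\varphi|^2+U+\tfrac12|\nabla\vec a|^2+\tfrac12M^2\vec a^{\,2}\right].
\end{equation}
Its infimum over all $\varphi-v,\vec a\in H^1$ is the full hidden-sector correction to the electrostatic energy, self-energies included.

Suppose that all $\kappa_i<3/4$, and let $r_i$ be the distance from the $i$th charge. Choose cutoffs $0\le\theta_i\le1$ with disjoint supports, equal to $1$ near that charge. If $\theta_i$ falls linearly in $\ln r_i$ over a long enough range, $\int|\nabla\theta_i|^3d^3x$ is as small as we wish. Write
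\begin{equation}
\sqrt f\,\vec D=\sum_i\pm\,\kappa_i\theta_i^2\,\frac{\hat r_i}{r_i^2}+\vec K ,
\end{equation}
where $\vec K$ is bounded and square integrable. We apply Eq.~(\ref{hardy}) to each pair $(\theta_i\varphi,\theta_i\vec a)$, and estimate $(\varphi-v)\nabla\theta_i$ and $\vec a\,\nabla\theta_i$ by the H\"older and Sobolev inequalities. The singular part of the first term in Eq.~(\ref{dE}) is then bounded in magnitude by
\begin{equation}
\tfrac23(1+\epsilon)\max_i\kappa_i\int\left(|\nabla\varphi|^2+|\nabla\vec a|^2\right)d^3x+C_\epsilon ,
\end{equation}
with $\epsilon$ arbitrarily small. The gradient energy absorbs this integral. For the remaining part,
\begin{equation}
|\varphi\vec a\cdot\vec K|\le\tfrac12M^2\vec a^{\,2}+\frac{\varphi^2K^2}{2M^2}\le\tfrac12M^2\vec a^{\,2}+U+\frac{v^2K^2}{2M^2}+\frac{K^4}{4\lambda M^4}.
\end{equation}
Hence $\delta{\cal E}$ is bounded below.

Suppose instead that one charge, taken positive and at the origin, has $\kappa_i>3/4$. By the sharpness of Eq.~(\ref{hardy}) there are $\chi,\vec b$ supported in a shell for which
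\begin{equation}
Q_0\equiv\int\left[\tfrac12|\nabla\chi|^2+\tfrac12|\nabla\vec b|^2-\kappa_i\,\chi\,\vec b\cdot\hat r/r^2\right]d^3x<0 .
\end{equation}
The fields $\varphi=v+(\tau/\rho)\chi(\vec x/\rho)$ and $\vec a=(\tau/\rho)\vec b(\vec x/\rho)$ have $\delta{\cal E}=(Q_0\tau^2+C\tau^4)/\rho+O(1)$. For a small fixed $\tau$ this tends to $-\infty$ as $\rho\to0$.

Thus {\it the correction to the energy of point charges is finite if all $\kappa_i<3/4$, and equals $-\infty$ if some $\kappa_i>3/4$.} The divergence comes from the immediate neighbourhood of one charge. It does not affect the potential (\ref{defs}), which is finite at every $r>0$.

We return to one charge, with $\eta\le1$ and $\kappa\le\sqrt2$, so that $0\le k\le\sqrt2$. Deform its solution to $(\varphi+\chi,\vec a+\vec b)$, where $\chi,\vec b$ are smooth, of any size, and compactly supported away from the origin. The change in ${\cal E}$ is finite. Its linear terms cancel by the field equations, and it equals exactly
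\begin{equation}\label{diff}
\int\left\{\tfrac12(\delta\vec E)^2+\tfrac14\lambda\left[(\varphi+\chi)^2-\varphi^2\right]^2\right\}d^3x+\tfrac12Q ,
\end{equation}
where $\delta\vec E$ is the change in the electric field and
\begin{equation}
Q=\int\left[|\nabla\chi|^2+\lambda(\varphi^2-v^2)\chi^2+|\nabla\vec b|^2+M^2\vec b^{\,2}-\frac{2k}{r^2}\chi\,\vec b\cdot\hat r\right]d^3x .
\end{equation}
For each partial wave define the radial integrals
\begin{equation}
\begin{gathered}
S=\int\left[\xi'^2+\lambda(\varphi^2-v^2)\xi^2\right]dr,\qquad
T=\int\left[\beta'^2+\Big(\frac2{r^2}+M^2\Big)\beta^2\right]dr,\\
I=\int\frac{k\xi\beta}{r^2}\,dr,\qquad n_\xi=\int\frac{\xi^2}{r^2}\,dr,\qquad n_\beta=\int\frac{\beta^2}{r^2}\,dr .
\end{gathered}
\end{equation}
By Eq.~(\ref{cj}), this wave contributes to $Q$ at least $S+Ln_\xi+T+(c_j-2)n_\beta-2I$. Integrating by parts with Eq.~(\ref{uw}), we have
\begin{equation}\label{gs}
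S+T-2I=\int\left\{u^2\big[(\xi/u)'\big]^2+w^2\big[(\beta/w)'\big]^2+\frac{kuw}{r^2}\Big(\frac\xi u-\frac\beta w\Big)^2\right\}dr\ge0 .
\end{equation}
This settles all $j\ne1$, for which $c_j\ge2$.

For $j=1$, note that Eq.~(\ref{gs}) holds for all multiples of $\xi$ and $\beta$, so $S\ge0$ and $ST\ge I^2$. We may assume $\beta\ne0$. Also $2n_\xi n_\beta\ge I^2$, since $k^2\le2$, and $x\equiv T/n_\beta\ge9/4$ by Hardy's inequality. Therefore
\begin{equation}
(S+2n_\xi)\Big(T-\frac{14}9n_\beta\Big)\ge\Big(1+\frac1x\Big)\Big(x-\frac{14}9\Big)I^2\ge\frac{325}{324}\,I^2 ,
\end{equation}
as the function of $x$ is increasing. The two factors on the left are nonnegative, so their sum is at least $2|I|$. Hence $Q\ge0$, and no such deformation lowers the energy.

\section*{7. An estimate for the sterile masses suggested by thermal sterinos}

For illustration we take the values considered in Ref.~[2] for thermal sterino dark matter,
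\begin{equation}
f=e^2\simeq0.0917,\qquad m_\varphi=v\quad(\lambda=1/2),\qquad M=(10\ {\rm to}\ 1)\,v .
\end{equation}
Dark-matter magnetic moments are now strongly constrained [12], and we do not claim that this scenario is still viable. Our results do not involve the sterino coupling $\zeta$.

With these values $\eta\le4f\simeq0.37$ for all $\kappa\le\sqrt2$, so uniqueness and minimality hold on both sides of the threshold. A measured charge $Ze$ has $\kappa=Z\alpha\tilde M/M$, where $\alpha=e^2/4\pi$. The critical value is therefore
\begin{equation}
Z_{\rm cr}=\frac3{4\alpha}\,\frac M{\tilde M}\simeq103\ {\rm to}\ 98 .
\end{equation}
Equation (\ref{super}) gives
\begin{equation}
1-z_*\simeq0.024\quad\mbox{just above }\kappa=3/4,\qquad1-z_*\simeq0.073\quad\mbox{at }\kappa=\sqrt2 .
\end{equation}
In comparison, the relative correction (\ref{old}) vanishes at $r=0$, and for $M=10v$ it nowhere exceeds $0.00092$. The small-distance laws require a source much smaller than the hidden-sector Compton wavelengths. For the masses of Ref.~[2], $M\sim(75$ to $770)$ GeV, real nuclei are far too large, so $Z_{\rm cr}$ is not a prediction about heavy elements.

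The calculation omits all loops. Rescaling the bosonic fields by $1/\sqrt f$ puts a factor $1/f$ in front of the action, so it represents the leading semiclassical term for small $f$ at fixed $\kappa$, $f/\lambda$, $fv^2$ and $M$, a limit analogous to that of Ref.~[5]. The statements about least energy concern electrostatic fields only, since in the model (\ref{cov}) the components $A_{kl}$ have kinetic energy of the wrong sign. The ghost-free tensor kinetic term of Ref.~[10] replaces $|\nabla\vec a|^2$ by $(\nabla\cdot\vec a)^2$. This leaves the energy of spherical fields unchanged, so (i)--(iv) and Section 5 apply to that version too.

We have no closed formula for $V$ at intermediate distances. We also leave open uniqueness for $\eta>1$, and minimality against nonspherical deformations for $\eta>1$ or $\kappa>\sqrt2$. The laws (\ref{far})--(\ref{super}) are free of these restrictions.

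\vspace{0.8cm}

\centerline{\bf References}

\vspace{0.3cm}

{\parindent=0pt\parskip=0.2cm\frenchspacing

[1] W. Kr\'olikowski, {\it Acta Phys. Polon.} {\bf B 39}, 1881 (2008); {\bf B 40}, 111 (2009); {\bf B 40}, 2767 (2009).

[2] W. Kr\'olikowski, {\it Acta Phys. Polon.} {\bf B 42}, 1261 (2011), arXiv:1101.1324.

[3] S.A. Alavi and F.S. Kazemian, arXiv:1412.8188; arXiv:1511.05841.

[4] I. Pomeranchuk and Ya. Smorodinsky, {\it J. Phys. USSR} {\bf 9}, 97 (1945).

[5] O. Aharony, G. Cuomo, Z. Komargodski, M. Mezei and A. Raviv-Moshe, arXiv:2211.11775; arXiv:2310.00045.

[6] C.A.R. Herdeiro, T. Ikeda, M. Minamitsuji, T. Nakamura and E. Radu, arXiv:2009.06971.

[7] B. Guerch and L. V\'eron, {\it Rev. Mat. Iberoam.} {\bf 7}, 65 (1991); F.C. C\^{\i}rstea, {\it Mem. Amer. Math. Soc.} {\bf 227}, no. 1068 (2014).

[8] H. Brezis and L. Oswald, {\it Nonlinear Anal.} {\bf 10}, 55 (1986).

[9] B. Holdom, {\it Phys. Lett.} {\bf B 166}, 196 (1986); for the potential {\it cf. e.g.} A. Caputo and R. Essig, arXiv:2603.08430, Sec. 4.1.1.

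[10] G. Ecker, J. Gasser, H. Leutwyler, A. Pich and E. de Rafael, {\it Phys. Lett.} {\bf B 223}, 425 (1989).

[11] E.H. Wichmann and N.M. Kroll, {\it Phys. Rev.} {\bf 101}, 843 (1956).

[12] X. Ning {\it et al.} (PandaX Collaboration), {\it Nature} {\bf 618}, 47 (2023).

}

\end{document}
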